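\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\subw}{subw}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sym}{\mathbin{\triangle}}

\title{Counting Join Results by Inclusion-Exclusion\\ and the Limits of Submodular Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the cost of \emph{sum-product queries}, which ask for the weighted number of results of a join. If the join has hypergraph~$H$ and relations of size at most~$N$, then roughly $N^{\subw(H)}$ steps suffice to decide whether a result exists, where $\subw$ is the submodular width. The same bound holds for sum-product queries over idempotent semirings. It has been open whether it extends to all semirings, and in particular to counting.

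We prove that it does not. For every $s\geq 1$ we construct a graph~$H_s$ of submodular width~$\Theta(s)$ whose sum-product query requires $\Omega(N^{\subw(H_s)+s/3})$ semiring operations. The bound is unconditional. It also holds if subtraction and arbitrary field constants are allowed, as long as contradicting tuples are never multiplied. Hence, no inclusion-exclusion scheme over tree decompositions attains the submodular width. Further, deterministic factorised representations of that size do not always exist. Algorithms that cancel products of contradicting tuples, such as fast matrix multiplication, are outside our model.

One step of the proof has a counterpart in projected model counting: inclusion-exclusion can be rearranged to obtain the count of an intersection from the count of a union. We design a join with two sets of results that are easy to count, but whose intersection is hard.
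\end{abstract}

\section{Introduction}\label{sec:intro}

Many tasks in databases and artificial intelligence are instances of the \emph{sum-product problem}~\cite{FAQ}. One is given relations whose tuples carry weights from a commutative semiring. Each result of the join of these relations is weighted by the product of its tuples, and the task is to add up these products. Over the Boolean semiring, this is conjunctive query evaluation, or equivalently constraint satisfaction. Over the tropical semiring, it asks for a cheapest result. Over the natural or real numbers, it covers counting of query results, counting of subgraphs, and inference in graphical models.

The standard approach is \emph{dynamic programming (DP)} on a \emph{tree decomposition (TD)} of the hypergraph~$H$ of the join. Marx~\cite{Marx13} showed that it pays to use different TDs for different parts of the data, and he introduced the \emph{submodular width} $\subw(H)$ to measure the resulting cost. The PANDA algorithm of Abo Khamis, Ngo, and Suciu~\cite{PANDA} decides a join with relations of size~$N$ in time $N^{\subw(H)}$, up to polylogarithmic factors; see~\cite{Jaguar,Guanaco} for more recent algorithms. PANDA covers the results by a few sets, each of which is described by small tables on some TD. These sets may overlap. This is harmless if addition is idempotent, but it leads to wrong counts.

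Whether the same exponent can be reached for counting has remained open; the question is stated, for example, in the recent tutorial~\cite{Tutorial}. Abo Khamis et al.~\cite{FAQAI} handle all semirings at the price of a larger exponent, the sharp-submodular width. That exponent is not always optimal, so it does not answer the question~\cite{Tutorial}. Lanzinger~\cite{Lanzinger26} proves that bounded submodular width gives polynomial-time counting on restricted classes of hypergraphs, and several relatives of submodular width have lately been separated from each other~\cite{BG26,LMS26}. The closest work on lower bounds is by Fan, Koutris, and Zhao~\cite{FKZ24}. They show that circuits over the tropical semiring are governed by the entropic width, which never exceeds the submodular width. To our knowledge, no lower bound above the submodular width was known for any semiring.

Overlaps are also the central difficulty in projected model counting. Fichte, Hecher, Morak, Thier, and Woltran~\cite{PMC} resolve it by storing counts of \emph{intersections} during DP. They use inclusion-exclusion in both directions: unions are counted from intersections, and the rearranged formula recovers an intersection from a union. The first direction is the natural attempt to repair PANDA. The second direction appears in one step of our proof that every such attempt fails. If all results of a join can be counted cheaply, then so can the overlap of two cheap sets of results. It therefore suffices to construct a join where this overlap is expensive.

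\paragraph{Contributions}
Our results concern \emph{consistent circuits}. These are arithmetic circuits over the tuple weights that never multiply two tuples that disagree on a variable. They may subtract, use arbitrary constants, and depend on the relations in any way.
\begin{enumerate}
\item We construct graphs $H_1,H_2,\dots$ with $\subw(H_s)=\Theta(s)$ such that, over every field, \emph{consistent circuits for the sum-product query of $H_s$ need more than $N^{\subw(H_s)+s/3}$ gates} (Theorem~\ref{thm:main}). No complexity assumption is involved.
\item We conclude that \emph{sum-product queries over general semirings cannot be evaluated in submodular-width time}. Neither $N^{\subw(H)+O(1)}$ nor $N^{(1+o(1))\subw(H)}$ semiring operations suffice, even for binary relations (Corollary~\ref{cor:semiring}).
\item We show the same lower bound for \emph{deterministic factorised representations} of joins with ternary relations (Corollary~\ref{cor:drep}). Without determinism, the exponent $\subw(H)$ is attainable~\cite{PANDA,BV25}.
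\end{enumerate}
This settles the question for semiring algorithms and for their extensions by inclusion-exclusion. We do not prove a lower bound for counting on unrestricted machines. In particular, fast matrix multiplication, which can beat the submodular width~\cite{FMM}, is not consistent in the above sense.

We borrow several ingredients. Parse trees of monotone circuits were related to TDs in~\cite{KPR23,FKZ24}. Lanzinger, Merkl, and Suciu~\cite{LMS26} use anchor and connector vertices to express an information inequality as the width of a graph, and our anchors and connectors follow this idea. Our random solutions are a variation of the four-atom distribution of Mat\'u\v{s} and Studen\'y~\cite{MS95}, which violates Ingleton's inequality. Finally, a disjunction of two differently structured functions is known to separate deterministic from nondeterministic representations in knowledge compilation~\cite{Sauerhoff03,BCMS16}. In our setting, however, one instance with a small cover is not enough. The width has to guarantee a small cover for \emph{all} instances of the query.

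\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\sym$ denotes the symmetric difference. Logarithms are binary unless a base is given. For fixed~$r$, the number of ordered partitions of $[n]$ into classes of sizes $p_1n,\dots,p_rn$ lies between $2^{\lambda n}/\poly(n)$ and $2^{\lambda n}$, where $\lambda=-\sum_i p_i\log p_i$. The binary entropy function $\eta(p)=-p\log p-(1-p)\log(1-p)$ is concave, and we have $0.811<\eta(1/4)<0.812$ and $\eta(1/3)>0.918$.

\paragraph{Joins and Sum-Product Queries}
Let $H=(V,E)$ be a hypergraph without isolated vertices. We call its vertices \emph{variables}. An \emph{instance}~$I$ of~$H$ consists of a finite domain for every variable and, for every $e\in E$, a \emph{relation}~$R_e$, which is a set of assignments to~$e$ called \emph{tuples}. Throughout, $N$ is an upper bound on all $|R_e|$. A \emph{solution} is an assignment~$\alpha$ to~$V$ with $\alpha|_e\in R_e$ for all $e\in E$, and $\sol(I)$ is the set of solutions. For $S\subseteq\sol(I)$ and $Y\subseteq V$, we let $\pi_Y(S)=\{\alpha|_Y\mid\alpha\in S\}$.

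We introduce an indeterminate $x_{e,r}$ for every $e\in E$ and $r\in R_e$, and we put
\[
 m_\alpha=\prod_{e\in E}x_{e,\alpha|_e}
 \qquad\text{and}\qquad
 \Phi(S)=\sum_{\alpha\in S}m_\alpha .
\]
The \emph{sum-product query} of~$H$ asks to evaluate $\Phi(\sol(I))$ at given weights from a commutative semiring. For weights $0$ and~$1$ in~$\mathbb{N}$, this is the number of solutions of the sub-instance formed by the tuples of weight~$1$. These counts determine the polynomial among all multilinear polynomials over~$\mathbb{Q}$.

\begin{example}\label{ex:plane}
Let $H$ be the cycle on the variables $p,g,p',g'$ in this order. Let $p,p'$ range over the points and $g,g'$ over the lines of a finite projective plane, and let all four relations be the incidence relation, of size~$N$. Two distinct points lie on only one line. Hence, $\sol(I)=S_1\cup S_2$, where $S_1$ contains the solutions with $p=p'$ and $S_2$ those with $g=g'$.
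\end{example}

\paragraph{Tree Decompositions}
A \emph{TD} of~$H$ is a pair $\TT=(T,\chi)$ of a tree and a \emph{bag} $\chi(t)\subseteq V$ for each node~$t$, such that every edge is contained in a bag and, for every variable~$v$, the nodes whose bags contain~$v$ form a subtree~$T_v$. A node~$t$ \emph{separates} $Y\subseteq V$ from $Y'\subseteq V$ if no component of $T-t$ has both a bag that meets $Y\setminus\chi(t)$ and a bag that meets $Y'\setminus\chi(t)$. We use two standard facts on subtrees of a tree.
\begin{itemize}
\item[(T1)] Pairwise intersecting subtrees have a common node.
\item[(T2)] Let $T_1,T_2$ be disjoint subtrees and let $t$ be the node of~$T_1$ nearest to~$T_2$. Every subtree that meets both $T_1$ and~$T_2$ contains~$t$, and the component of $T-t$ that contains~$T_2$ does not meet~$T_1$.
\end{itemize}

\paragraph{Submodular Width}
A \emph{polymatroid} is a monotone function $h\colon 2^V\to\mathbb{R}_{\geq0}$ with $h(\emptyset)=0$ and $h(Y)+h(Y')\geq h(Y\cup Y')+h(Y\cap Y')$. In particular, it is \emph{subadditive}, i.e., $h(Y\cup Y')\leq h(Y)+h(Y')$. A set function is \emph{edge-dominated} if $h(e)\leq1$ for all $e\in E$. The \emph{submodular width}~\cite{Marx13} is
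\[
 \subw(H)=\sup_h\ \min_{(T,\chi)}\ \max_t\ h(\chi(t)),
\]
where $h$ ranges over the edge-dominated polymatroids and $(T,\chi)$ over the TDs of~$H$.

\paragraph{Circuits}
A \emph{circuit}~$C$ over a field~$\mathbb{F}$ has input gates labeled by indeterminates or elements of~$\mathbb{F}$, sum and product gates of fan-in two, and one output gate. Its size $|C|$ is the number of gates. A \emph{parse tree} is obtained by unfolding~$C$ into a tree and, starting from the output, keeping one child of each sum and both children of each product. Its \emph{value} is the product of its leaf labels. The polynomial computed by~$C$ is the sum of the values of all parse trees. Constants in asymptotic notation may depend on~$H$ and on fixed TDs of~$H$, but not on the instance, the field, or the circuit.

\section{Dynamic Programming on TDs and Consistent Circuits}\label{sec:dp}

Before we construct the hard query, we fix the model of computation. Section~\ref{sec:tocircuits} shows that it contains semiring algorithms, DP, and inclusion-exclusion. Section~\ref{sec:totds} shows that, conversely, each circuit in the model splits into boundedly many parts that follow a TD.

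\subsection{From Tables to Circuits}\label{sec:tocircuits}

\begin{definition}[Consistency]
A circuit is \emph{consistent} if none of its parse trees has two leaves $x_{e,r}$ and $x_{e',r'}$ such that $r$ and~$r'$ disagree on a variable in $e\cap e'$.
\end{definition}

\begin{observation}\label{obs:monotone}
If a circuit with nonnegative real constants computes $\Phi(\sol(I))\neq0$, then so does a consistent circuit of at most the same size.
\end{observation}
\begin{proof}
Eliminate the constant~$0$ by the rules $0+g=g$ and $0\cdot g=0$. Afterwards the value of every parse tree is a monomial with a positive coefficient. Nothing cancels, so this monomial equals $m_\alpha$ for a solution~$\alpha$.
\end{proof}

Given a TD~$\TT$ and $S\subseteq\sol(I)$, we call $\tau_t=\pi_{\chi(t)}(S)$ the \emph{table} at~$t$. The set~$S$ is \emph{tabular} for~$\TT$ if it contains every assignment~$\alpha$ with $\alpha|_{\chi(t)}\in\tau_t$ for all~$t$. The next lemma is the usual DP algorithm, written as a circuit.

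\begin{lemma}\label{lem:dp}
If $S\neq\emptyset$ is tabular for~$\TT$, then $\Phi(S)$ has a consistent circuit of size $O(\max_t|\tau_t|)$.
\end{lemma}
\begin{proof}
Root the tree, and assign each edge to one node whose bag contains it. For each row $\beta\in\tau_t$, compute in post-order
\[
 c(t,\beta)=\prod_{e\text{ assigned to }t}x_{e,\beta|_e}\ \cdot
 \prod_{t'\text{ child of }t}\ \ \sum_{\beta'\in\tau_{t'}\text{ agreeing with }\beta}c(t',\beta'),
\]
and output the sum over the rows at the root. The inner sum depends only on the restriction of~$\beta$ to $\chi(t)\cap\chi(t')$. We compute it once for each such restriction, which takes $O(|\tau_{t'}|)$ gates in total. A parse tree selects one row per node such that the rows of adjacent nodes agree. These selections correspond bijectively to the assignments $\alpha\in S$, and the value of the parse tree is~$m_\alpha$.
\end{proof}

Consistent circuits are closed under linear combinations. This allows us to rearrange inclusion-exclusion as in~\cite{PMC}.

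\begin{observation}\label{obs:ie}
Let $S_1,S_2\subseteq\sol(I)$. Consistent circuits for $\Phi(S_1)$, $\Phi(S_2)$, and $\Phi(\sol(I))$ can be combined, using four more gates, into a consistent circuit for
\[
 \Phi(S_1)+\Phi(S_2)-\Phi(\sol(I)).
\]
In this polynomial, the coefficient of~$m_\alpha$ is~$1$ for $\alpha\in S_1\cap S_2$ and~$0$ for $\alpha\in S_1\sym S_2$.
\end{observation}

\begin{example}
In Example~\ref{ex:plane}, the set~$S_1$ is tabular for the TD with bags $\{p,p',g\}$ and $\{p,p',g'\}$, and both tables have $N$ rows. The same holds for~$S_2$ with points and lines exchanged. The intersection $S_1\cap S_2$ has only $N$ elements. So $\Phi(\sol(I))=\Phi(S_1)+\Phi(S_2)-\Phi(S_1\cap S_2)$ has a consistent circuit of size $O(N)$. In the join of Section~\ref{sec:query}, the intersection will be the most expensive term.
\end{example}

\subsection{From Circuits to Tree Decompositions}\label{sec:totds}

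Let $C$ be a consistent circuit. A parse tree is \emph{full} if, for each $e\in E$, it has exactly one leaf of the form~$x_{e,r}$. Only full parse trees contribute to the monomials~$m_\alpha$.

\begin{definition}[Shapes]
The \emph{shape} of a full parse tree is the ordered binary tree formed by its indeterminate leaves and by those product nodes that have such leaves below both children. A leaf~$x_{e,r}$ keeps only the label~$e$, and inner nodes are unlabeled.

For an inner node~$t$ of a shape~$\sigma$, let $E^t_1$, $E^t_2$, and $E^t_3$ be the sets of edges in the left subtree of~$t$, in the right subtree of~$t$, and elsewhere. Let $\chi(t)$ consist of the variables that occur in at least two of these three sets. For a leaf~$t$ with label~$e$, let $\chi(t)=e$.
\end{definition}

The nodes whose bags contain~$v$ form the smallest subtree that spans the leaves $e\ni v$. Hence, every shape is a TD of~$H$. The number of shapes depends only on~$H$. For a solution~$\alpha$, let $f(\alpha)$ be the coefficient of~$m_\alpha$ in the output of~$C$, and let $f_\sigma(\alpha)$ be the contribution of the parse trees of shape~$\sigma$. Then $f=\sum_\sigma f_\sigma$.

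\begin{lemma}\label{lem:terms}
Let $t$ be an inner node of a shape~$\sigma$. Then $f_\sigma$ is a sum of at most $|C|$ terms of the form
\[
 \mathbf{1}[\alpha|_{\chi(t)}=\beta]\cdot\varphi_1(\alpha)\,\varphi_2(\alpha)\,\varphi_3(\alpha),
\]
where $\beta$ is an assignment to $\chi(t)$, and $\varphi_i$ depends only on the variables outside $\chi(t)$ that occur in~$E^t_i$.
\end{lemma}
\begin{proof}
Fix a product gate~$g$, and consider the family of parse trees of shape~$\sigma$ in which $t$ is an occurrence of~$g$. These families partition the parse trees of shape~$\sigma$, so it suffices to show that a nonempty family contributes one term.

Cut each member at~$t$ into three pieces: the left subtree, the right subtree, and the rest. If we replace one piece by the corresponding piece of another member, we again obtain a member. So the family is a Cartesian product of three sets of pieces. The sum of its values therefore factors as $Q_1Q_2Q_3$, where $Q_i$ contains only indeterminates of edges in~$E^t_i$.

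A variable $v\in\chi(t)$ occurs in two of the pieces. These two pieces can be chosen independently, and by consistency they always agree on~$v$. Thus $v$ has the same value $\beta(v)$ in all members, and the coefficient of~$m_\alpha$ in $Q_1Q_2Q_3$ vanishes unless $\alpha|_{\chi(t)}=\beta$. In that case, it is the product over~$i$ of the coefficient of $\prod_{e\in E^t_i}x_{e,\alpha|_e}$ in~$Q_i$. We obtain $\varphi_i$ from this coefficient by fixing the variables in $\chi(t)$ to~$\beta$.
\end{proof}

\section{A Join with Two Overlapping Sets of Solutions}\label{sec:query}

We define the graph~$H_s$ in Section~\ref{sec:construction} and analyze its TDs in Section~\ref{sec:tds}. The instance and the two sets of solutions follow in Section~\ref{sec:instance}.

\subsection{Constructing the Query}\label{sec:construction}

We first describe a \emph{skeleton} graph~$\Gamma$. Its vertices are called \emph{groups}, as each of them will stand for many variables. For $j\in\{1,2\}$, \emph{gadget}~$j$ consists of the groups $X_j=\{a_j,b_j,l_j,u_j\}$ and the five \emph{gadget edges} between all pairs of them other than $a_jb_j$.

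The rest of the skeleton forces a TD to choose one of seven \emph{options}. Option~$i$ consists of the two \emph{tests} $(U_{i,1},\theta_{i,1})$ and $(U_{i,2},\theta_{i,2})$ given in Table~\ref{tab:options}. Intuitively, an option is cheap if, for both of its tests, the groups in~$U_{i,p}$ together take at most $N^{\theta_{i,p}s}$ values.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
option $i$ & $U_{i,1}$ & $\theta_{i,1}$ & $U_{i,2}$ & $\theta_{i,2}$\\
\midrule
1 & $\{a_1,b_1\}$ & 192 & $\{l_2,u_2\}$ & 150\\
2 & $\{a_2,b_2\}$ & 192 & $\{l_1,u_1\}$ & 150\\
3 & $X_1$ & 248 & $X_2$ & 248\\
4 & $\{l_1\}$ & 80 & $\{l_1\}$ & 80\\
5 & $\{u_1\}$ & 80 & $\{u_1\}$ & 80\\
6 & $\{l_2\}$ & 80 & $\{l_2\}$ & 80\\
7 & $\{u_2\}$ & 80 & $\{u_2\}$ & 80\\
\bottomrule
\end{tabular}
\caption{The options. Options 4 to 7 repeat their test to keep the notation uniform.}
\label{tab:options}
\end{table}

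\begin{definition}[Skeleton]
The graph~$\Gamma$ consists of the two gadgets and three \emph{anchors} $y_{i,1},y_{i,2},z_i$ for each option~$i$, with the following further edges.
\begin{enumerate}
\item Any two anchors of different options are adjacent.
\item Every group in $U_{i,p}$ is adjacent to $y_{i,p}$ and to~$z_i$.
\item For $i\in\{1,2\}$, the group $a_{3-i}$ is adjacent to $y_{i,2}$, and $b_{3-i}$ is adjacent to~$z_i$.
\end{enumerate}
The anchors have the \emph{weights} $k(z_i)=300$ and $k(y_{i,p})=900+\theta_{i,3-p}$. We write $O_i$ for the set of anchors of all options other than~$i$.
\end{definition}

The total weight of the anchors is $7\cdot2100+1820=16520$. We put $w=16520-1200=15320$. For all $i$ and~$p$, we then have
\begin{equation}\label{eq:weights}
 k(O_i)+k(y_{i,p})=w-\theta_{i,p}
 \qquad\text{and}\qquad
 k(O_i)+k(z_i)\leq w-600 .
\end{equation}
Every anchor has weight at least~$300$. By the first equation, $O_i$ together with any two anchors of option~$i$ has weight at least $w-248+300>w+1$.

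\begin{definition}[The Graph $H_s$]
Let $s\geq1$ be an integer. Each group~$g$ is replaced by a set $\var(g)$ of variables as follows.
\begin{enumerate}
\item A gadget group~$g$ has the variables $g^1,\dots,g^{150s}$. Each gadget edge~$g\tilde g$ gives the edges $g^c\tilde g^{\,c}$ for $c\in[150s]$.
\item An anchor~$g$ has $2k(g)s$ variables, which are paired up by $k(g)s$ disjoint edges.
\end{enumerate}
Two distinct variables are \emph{linked} if their groups are equal or adjacent in~$\Gamma$. For every linked pair, we add $3(w+1)s$ new variables, called \emph{connectors}, and join each of them by an edge to both members of the pair. The resulting graph is~$H_s$.
\end{definition}

For a set~$U$ of groups, we write $\var(U)=\bigcup_{g\in U}\var(g)$, and we abbreviate $h(\var(U))$ by $h(U)$. In the terminology of~\cite{PMC}, the linked pairs form the nested primal graph of~$H_s$ in which the connectors are hidden.

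\subsection{Tree Decompositions of the Query}\label{sec:tds}

We first show that each option gives a TD.

\begin{lemma}\label{lem:cheap}
For every option~$i$ there is a TD~$\TT_i$ of~$H_s$ with the following property. If $h$ is a monotone, subadditive, and edge-dominated set function with $h(U_{i,p})\leq\theta_{i,p}s$ for $p=1,2$, then $h$ is at most $ws$ on every bag of~$\TT_i$. Moreover, some bag contains $\var(U_{i,1})$.
\end{lemma}
\begin{proof}
We start with a TD of~$\Gamma$. It has the central bag $O_i\cup\{z_i\}\cup X_1\cup X_2$, which is adjacent to the two bags $O_i\cup\{y_{i,p}\}\cup U_{i,p}$ for $p=1,2$. For $i\geq3$, this covers all edges of~$\Gamma$.

For $i\in\{1,2\}$, only the edge between $a=a_{3-i}$ and $y_{i,2}$ is missing. The neighbors of~$a$ are $l_{3-i}$, $u_{3-i}$, and the five anchors $y_{i,2}$, $y_{3-i,1}$, $z_{3-i}$, $y_{3,3-i}$, $z_3$. All of them lie in the bag for $p=2$. We remove~$a$ from the central bag and attach, to the bag for $p=2$, a new bag that consists of~$a$ and its neighbors.

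Now replace every group by its variables. Any two linked variables share a bag. To this bag we attach, for each of their connectors, a bag that consists of the pair and the connector. This yields~$\TT_i$.

By subadditivity, $h(\{g\})\leq k(g)s$ for every anchor~$g$. Further, $h(X_1\cup X_2)\leq600s$, since four gadget edges cover $X_1\cup X_2$. So~\eqref{eq:weights} bounds the central bag and its two neighbors by~$ws$. The bag of~$a$ has value at most $(5\cdot1148+600)s<ws$, and the bag of a connector has value at most~$2$.
\end{proof}

\begin{proposition}\label{prop:width}
We have $\subw(H_s)\leq ws$.
\end{proposition}
\begin{proof}
Let $h$ be an edge-dominated polymatroid. By Lemma~\ref{lem:cheap}, it suffices to find an option~$i$ with $h(U_{i,p})\leq\theta_{i,p}s$ for both~$p$. Each gadget edge has value at most $150s$. Fix a gadget~$j$ and omit its index. Three applications of submodularity give
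\begin{align}
 600s&\geq h(al)+h(bl)+h(au)+h(bu)\notag\\
 &\geq h(abl)+h(l)+h(abu)+h(u)\notag\\
 &\geq h(ablu)+h(ab)+h(l)+h(u).\label{eq:shannon}
\end{align}
Assume that all options other than option~3 fail. Options 4 to 7 yield $h(l_j)>80s$ and $h(u_j)>80s$ for both~$j$. The second test of options 1 and~2 concerns a gadget edge and cannot fail, so $h(a_jb_j)>192s$ for both~$j$. Then~\eqref{eq:shannon} gives $h(X_j)<(600-192-160)s=248s$ for both~$j$. Hence, option~3 succeeds.
\end{proof}

Next, we show that there are essentially no other TDs. The \emph{load} of a bag is half the number of its anchor variables plus a third of the number of its connectors.

\begin{lemma}\label{lem:types}
Every TD $(T,\chi)$ of~$H_s$ has at least one of the following types.
\begin{description}
\item[Type $0$:] Some bag has load at least $(w+1)s$.
\item[Type $i\in\{1,\dots,7\}$:] There are nodes $t_1,t_2$ with $\chi(t_p)\supseteq\var(O_i\cup\{y_{i,p}\}\cup U_{i,p})$ for $p=1,2$. If $i\in\{1,2\}$, then in addition $t_2$ separates $\var(a_{3-i})$ from $\var(b_{3-i})$.
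\end{description}
\end{lemma}
\begin{proof}
Assume that the TD is not of type~$0$. If two linked variables had disjoint subtrees, then by~(T2) one bag would contain all their connectors and have load at least $(w+1)s$. So the subtrees of linked variables intersect. By~(T1), $T_g=\bigcap_{v\in\var(g)}T_v$ is a nonempty subtree for every group~$g$, and $T_g$ meets $T_{g'}$ whenever $g$ and~$g'$ are adjacent in~$\Gamma$.

If the subtrees of all anchors intersected pairwise, then by~(T1) some bag would have load at least $16520s$. Hence, two anchors have disjoint subtrees. They are not adjacent, so they belong to the same option~$i$. Every anchor in~$O_i$ is adjacent to both, so by~(T2) the subtrees of the anchors in~$O_i$ have a common node. Now suppose that the subtrees of some two anchors of option~$i$ intersect. By~(T1), one bag then contains these two anchors and all of~$O_i$, and its load exceeds $(w+1)s$. Consequently, the three anchors of option~$i$ have pairwise disjoint subtrees.

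Let $t_p$ be the node of $T_{y_{i,p}}$ nearest to~$T_{z_i}$. Every group in $O_i\cup U_{i,p}$ is adjacent to both $y_{i,p}$ and~$z_i$. By~(T2), its variables are in $\chi(t_p)$.

Finally, let $i\in\{1,2\}$, and let $D$ be the component of $T-t_2$ that contains~$T_{z_i}$. For $v\in\var(b_{3-i})\setminus\chi(t_2)$, the subtree~$T_v$ meets $T_{z_i}$ and avoids~$t_2$, so it lies in~$D$. For $v\in\var(a_{3-i})\setminus\chi(t_2)$, the subtree~$T_v$ lies in a component of $T-t_2$ that meets~$T_{y_{i,2}}$. By~(T2), this component is not~$D$.
\end{proof}

By Lemma~\ref{lem:types} and~\eqref{eq:weights}, every TD has a bag with at least $2(w-248)s$ variables. The edge-dominated polymatroid $h(Y)=|Y|/2$ and Proposition~\ref{prop:width} thus give
\begin{equation}\label{eq:subw}
 15072\,s\ \leq\ \subw(H_s)\ \leq\ 15320\,s .
\end{equation}

\subsection{Constructing the Instance}\label{sec:instance}

\begin{definition}[The Instance $I_n$]
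Let $n$ be a positive multiple of~$8$, and let $N=2^{3n/2}$. The variables $l_j^c$ range over the subsets of $[n]$ of size $n/4$, the variables $a_j^c$ and $b_j^c$ over those of size $n/2$, and the variables $u_j^c$ over those of size $3n/4$. The relations on the edges between these variables express the inclusions
\[
 l_j^c\subseteq a_j^c,\qquad a_j^c\subseteq u_j^c,\qquad
 l_j^c\subseteq b_j^c,\qquad b_j^c\subseteq u_j^c,\qquad l_j^c\subseteq u_j^c .
\]
Anchor variables have domains of size $N^{1/2}$, connectors have domains of size $N^{1/3}$, and all remaining relations are complete. For $j\in\{1,2\}$, we let
\[
 S_j=\bigl\{\alpha\in\sol(I_n)\ \big|\ |\alpha(a_j^c)\sym\alpha(b_j^c)|=n/4\text{ for all }c\in[150s]\bigr\}.
\]
\end{definition}

All relations have at most $N$ tuples. Indeed, a tuple of an inclusion relation is a partition of $[n]$ into classes of sizes $n/4$, $n/4$, and $n/2$, and there are at most $2^{3n/2}$ of these. For the edges at connectors, note that every domain has size at most $2^n=N^{2/3}$.

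\begin{lemma}\label{lem:easy}
For $j\in\{1,2\}$, the polynomial $\Phi(S_j)$ has a consistent circuit of size $O(N^{ws})$.
\end{lemma}
\begin{proof}
The set~$S_j$ is nonempty. It is tabular for~$\TT_j$, because every edge lies in a bag and so does $\var(\{a_j,b_j\})$. The function $h(Y)=\log_N|\pi_Y(S_j)|$ is monotone, subadditive, and edge-dominated. In particular, $h(U_{j,2})\leq150s$. There are at most $2^{(1+\eta(1/4))n}\leq2^{1.92n}$ pairs of subsets of $[n]$ whose symmetric difference has size $n/4$. Hence, $h(U_{j,1})\leq1.92\cdot150s/1.5=192s$. By Lemma~\ref{lem:cheap}, all tables have at most $N^{ws}$ rows, and Lemma~\ref{lem:dp} applies.
\end{proof}

\section{Counting the Intersection}\label{sec:lower}

It remains to show that a small circuit cannot tell $S_1\cap S_2$ from $S_1\sym S_2$. Section~\ref{sec:random} introduces random solutions for both sets. Section~\ref{sec:rank} contains the rank argument, and Section~\ref{sec:bounds} derives the main results.

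\paragraph{Assumptions}
Throughout this section, $s$ is fixed and $n$ is a sufficiently large multiple of~$8$.

\subsection{Tied and Free Solutions}\label{sec:random}

\begin{definition}[Random Solutions]\label{def:random}
We sample values for gadget~$j$ independently for each $c\in[150s]$. First, choose a uniformly random partition $(L,A,B,F,Z)$ of $[n]$ into classes of sizes $(\frac n4,\frac n8,\frac n8,\frac n4,\frac n4)$. Then choose uniformly random sets $J,J'\subseteq F$ of size $n/8$, and put
\[
 l_j^c=L,\qquad a_j^c=L\cup A\cup J,\qquad b_j^c=L\cup B\cup J',\qquad u_j^c=[n]\setminus Z .
\]
The gadget is \emph{tied} if we always take $J'=J$, and it is \emph{free} if $J$ and~$J'$ are always independent. A \emph{random solution} is obtained by sampling the two gadgets independently, each in a specified mode, and by giving independent uniform values to all anchor variables and connectors.
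\end{definition}

Every outcome is a solution of~$I_n$. If gadget~$j$ is tied, then $a_j^c\sym b_j^c=A\cup B$, so the outcome lies in~$S_j$.

\begin{lemma}\label{lem:prob}
In a random solution, each fixed assignment to $\var(U)$ has probability at most
\begin{enumerate}
\item[(i)] $N^{-81s}$ if $U=\{l_j\}$ or $U=\{u_j\}$,
\item[(ii)] $N^{-150s+o(1)}$ if $U=\{l_j,u_j\}$,
\item[(iii)] $N^{-249s}$ if $U=X_j$ and gadget~$j$ is tied, and
\item[(iv)] $N^{-193s}$ if $U=\{a_j,b_j\}$ and gadget~$j$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
A bound of $\poly(n)\,2^{-\lambda n}$ for a single index~$c$ gives the bound $N^{-100\lambda s+o(1)}$ for all $150s$ indices together. So we consider one index and omit $j$ and~$c$.

Each of $l$, $u$, and $(l,u)$ is uniform on its possible values. This gives $\lambda=\eta(1/4)>0.81$ in~(i) and $\lambda=3/2$ in~(ii). In a tied gadget, the four sets determine the partition $(L,A,B,J,F\setminus J,Z)$. This partition is uniform, with two classes of size $n/4$ and four of size $n/8$. This gives $\lambda=5/2>2.49$ in~(iii).

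For~(iv), define $\rho\in[0,1]$ by $|J\setminus J'|=\rho n/8$. Then $|a\setminus b|=(1+\rho)n/8$, so the pair $(a,b)$ determines~$\rho$. A given value of~$\rho$ has probability
\[
 \binom{n/8}{\rho n/8}^{2}\Big/\binom{n/4}{n/8}\ \leq\ \poly(n)\,2^{(\eta(\rho)-1)n/4}.
\]
Conditioned on~$\rho$, the distribution of $(a,b)$ is invariant under permutations of~$[n]$. It is therefore uniform on a set of
\[
 \binom{n}{n/2}\binom{n/2}{(1+\rho)n/8}^{2}\ \geq\ 2^{(1+\eta((1+\rho)/4))n}/\poly(n)
\]
pairs. Since $\frac{1+\rho}4=\frac34\cdot\frac13+\frac14\rho$, concavity of~$\eta$ yields
\[
 \tfrac54+\eta\bigl(\tfrac{1+\rho}4\bigr)-\tfrac14\eta(\rho)\ \geq\ \tfrac54+\tfrac34\eta\bigl(\tfrac13\bigr)\ >\ 1.938 .
\]
So we can take $\lambda=1.938>1.93$.
\end{proof}

Observe that $249+193+81+81>600$. In view of~\eqref{eq:shannon}, no single distribution can satisfy (i), (iii), and~(iv) at once. We use two distributions, and we will place them on and off the diagonal of one matrix.

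\subsection{Hardness of the Intersection}\label{sec:rank}

\begin{theorem}\label{thm:intersection}
Let $C$ be a consistent circuit over any field, and let $f(\alpha)$ be the coefficient of~$m_\alpha$ in its output. If $f(\alpha)\neq0$ for all $\alpha\in S_1\cap S_2$ and $f(\alpha)=0$ for all $\alpha\in S_1\sym S_2$, then $|C|>N^{(w+0.4)s}$.
\end{theorem}
\begin{proof}
Suppose that $|C|\leq N^{(w+0.4)s}$. Give each shape one of its types from Lemma~\ref{lem:types}, and let $f_i$ be the sum of~$f_\sigma$ over the shapes of type~$i$. Then $f=f_0+\dots+f_7$. The bags provided by Lemma~\ref{lem:types} have more than two variables, so they belong to inner nodes and Lemma~\ref{lem:terms} applies to them.

\medskip\noindent
\emph{Step 1: Most types rarely contribute.}
Let $\alpha$ be a random solution in which at least one gadget is tied. We claim that
\begin{equation}\label{eq:rare}
 \Pr[f_i(\alpha)\neq0]=O(N^{-0.6s})
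\end{equation}
holds for all $i\notin\{1,2\}$, and that it holds for $i\in\{1,2\}$ if gadget~$i$ is free.

By Lemma~\ref{lem:terms}, for each inner node~$t$, the function~$f_\sigma$ vanishes unless $\alpha|_{\chi(t)}$ is one of at most $|C|$ assignments. The number of shapes is constant. So it suffices to find, in each shape of type~$i$, a bag on which every assignment has probability at most $N^{-(w+1)s}$. For type~$0$, we take the bag of large load. For $i\geq1$, equation~\eqref{eq:weights} shows that $\chi(t_p)$ contains anchor variables that are uniform on $N^{(w-\theta_{i,p})s}$ assignments, independently of the gadgets. It also contains $\var(U_{i,p})$. Hence, we need an index~$p$ such that every assignment to $\var(U_{i,p})$ has probability at most $N^{-(\theta_{i,p}+1)s}$. Lemma~\ref{lem:prob} provides it:
\begin{itemize}
\item for $i\in\{4,5,6,7\}$, we take $p=1$ and use~(i);
\item for $i=3$, we let $p$ be the index of a tied gadget and use~(iii);
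\item for $i\in\{1,2\}$ with gadget~$i$ free, we take $p=1$ and use~(iv).
\end{itemize}

\medskip\noindent
\emph{Step 2: Type 1 rarely contributes if only gadget 1 is tied.}
Let gadget~1 be tied and gadget~2 be free. Then $\alpha\in S_1$. We saw in the proof of Lemma~\ref{lem:easy} that the solutions in~$S_2$ induce at most $N^{192s}$ assignments to $\var(\{a_2,b_2\})$. By Lemma~\ref{lem:prob}(iv), we get $\Pr[\alpha\in S_2]\leq N^{-s}$, and therefore $\Pr[f(\alpha)\neq0]\leq N^{-s}$. Since $f_1=f-\sum_{i\neq1}f_i$, Step~1 yields
\begin{equation}\label{eq:off}
 \Pr[f_1(\alpha)\neq0]=O(N^{-0.6s}).
\end{equation}

\medskip\noindent
\emph{Step 3: A matrix of small rank.}
Let $K=N^{s/2}$, which is an integer. We sample the anchor variables, the connectors, a tied gadget~1, and the partitions for gadget~2. Given these, we sample $K$ independent vectors $\mathbf{J}_1,\dots,\mathbf{J}_K$, each of which contains one random set~$J$ for every index $c\in[150s]$ of gadget~2. For $q,r\in[K]$, let $\alpha_{qr}$ be the solution in which gadget~2 takes its sets~$J$ from~$\mathbf{J}_q$ and its sets~$J'$ from~$\mathbf{J}_r$. Then $\alpha_{qq}$ is a random solution with two tied gadgets, whereas for $q\neq r$ the solution $\alpha_{qr}$ is distributed as in Step~2. The values of $\alpha_{qr}$ on $\var(a_2)$ depend only on~$q$, its values on $\var(b_2)$ depend only on~$r$, and all its other values depend on neither.

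Let $M$ be the $K\times K$ matrix with the entries $M_{qr}=f_1(\alpha_{qr})$. For each shape of type~1, expand $f_\sigma$ at the node~$t_2$ according to Lemma~\ref{lem:terms}, and consider one term. Its indicator is a function of~$q$ times a function of~$r$. Since $t_2$ separates $\var(a_2)$ from $\var(b_2)$, each of the factors $\varphi_1,\varphi_2,\varphi_3$ depends on at most one of $q$ and~$r$. So the term contributes a matrix of rank at most one to~$M$.

Moreover, this matrix is zero unless the assignment~$\beta$ of the term agrees with our sample on $\var(O_1\cup\{y_{1,2},l_2,u_2\})$. By~\eqref{eq:weights} and Lemma~\ref{lem:prob}(ii), this has probability at most $N^{-(w-150)s}\cdot N^{-150s+o(1)}$. There are $O(|C|)$ terms in total, and hence
\begin{equation}\label{eq:rank}
 \mathbb{E}[\rank M]\leq N^{0.4s+o(1)} .
\end{equation}

\medskip\noindent
\emph{Step 4: Nothing contributes if both gadgets are tied.}
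Call a row of~$M$ \emph{clean} if its diagonal entry is nonzero and all its other entries are zero. Clean rows are linearly independent, and all rows are clean with the same probability. So the first row is clean with probability at most $\mathbb{E}[\rank M]/K$. If $M_{11}\neq0$, then the first row is clean or has a nonzero entry off the diagonal. From \eqref{eq:off} and~\eqref{eq:rank}, we obtain
\[
 \Pr[M_{11}\neq0]\ \leq\ \frac{N^{0.4s+o(1)}}{K}+K\cdot O(N^{-0.6s})\ =\ o(1).
\]
Now let $\alpha$ be a random solution with two tied gadgets. We have just shown that $\Pr[f_1(\alpha)\neq0]=o(1)$. Exchanging the two gadgets in Steps 2 to~4 gives $\Pr[f_2(\alpha)\neq0]=o(1)$, and~\eqref{eq:rare} covers the remaining types. Thus $f(\alpha)=0$ with probability $1-o(1)$. But $\alpha$ always lies in $S_1\cap S_2$, where $f$ does not vanish. This is a contradiction.
\end{proof}

\subsection{Size and Runtime Analysis (Lower Bounds)}\label{sec:bounds}

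Inclusion-exclusion now transfers the hardness from the intersection to the whole join.

\begin{theorem}\label{thm:main}
For every $s\geq1$, the graph~$H_s$ satisfies $15072\,s\leq\subw(H_s)\leq15320\,s$. For infinitely many~$N$, it has an instance~$I$ with at most $N$ tuples per relation such that, over every field, every consistent circuit for $\Phi(\sol(I))$ has more than
\[
 N^{(15320+1/3)s}\ \geq\ N^{\subw(H_s)+s/3}
\]
gates.
\end{theorem}
\begin{proof}
The bounds on the width are~\eqref{eq:subw}. Let $I=I_n$ for large~$n$, and suppose that $\Phi(\sol(I))$ has a consistent circuit of size at most $N^{(w+1/3)s}$. By Lemma~\ref{lem:easy} and Observation~\ref{obs:ie}, the polynomial $\Phi(S_1)+\Phi(S_2)-\Phi(\sol(I))$ has a consistent circuit of size
\[
 N^{(w+1/3)s}+O(N^{ws})\ \leq\ N^{(w+0.4)s}.
\]
Its coefficients are~$1$ on $S_1\cap S_2$ and~$0$ on $S_1\sym S_2$. This contradicts Theorem~\ref{thm:intersection}.
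\end{proof}

A \emph{semiring algorithm} evaluates a sum-product query correctly over all commutative semirings. It may perform arbitrary computations on the relations, but it forms semiring elements only by adding and multiplying, starting from $0$, $1$, and the input weights. The algorithms in~\cite{FAQ,FAQAI} for a single semiring are of this kind.

\begin{corollary}\label{cor:semiring}
For infinitely many~$N$, every semiring algorithm for the sum-product query of~$H_s$ needs $\Omega(N^{\subw(H_s)+s/3})$ operations. The exponent is at least $(1+\frac1{45960})\subw(H_s)$.
\end{corollary}
\begin{proof}
Run the algorithm on~$I_n$ over the semiring of polynomials with coefficients in~$\mathbb{N}$, where each tuple is weighted by its own indeterminate. The operations that it performs form a circuit for $\Phi(\sol(I_n))$ with $O(N)$ input gates and nonnegative constants. Observation~\ref{obs:monotone} and Theorem~\ref{thm:main} give the bound. The last claim follows from $\subw(H_s)\leq15320\,s$.
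\end{proof}

A \emph{factorised representation} of a set of assignments is a circuit whose inputs assign one value to one variable, and whose gates take Cartesian products over disjoint sets of variables or unions over equal sets of variables~\cite{OZ15,BV25}. It is \emph{deterministic} if all unions are disjoint. Its size is the number of wires.

\begin{corollary}\label{cor:drep}
For every $s\geq1$ there is a hypergraph~$H_s^+$ with edges of size three and $\subw(H_s^+)=\Theta(s)$ that has the following property. For infinitely many~$N$, some instance with at most $N$ tuples per relation admits only deterministic factorised representations of its solutions of size $\Omega(N^{\subw(H_s^+)+s/3})$.
\end{corollary}
\begin{proof}
Add a new variable~$v_e$ to each edge~$e$ of~$H_s$. A TD of~$H_s$ extends to~$H_s^+$ by attaching the bags $e\cup\{v_e\}$, so $\subw(H_s^+)\leq ws$. Extending the polymatroid used for~\eqref{eq:subw} by zero on the new variables gives $\subw(H_s^+)\geq15072\,s$. Extend each tuple $r\in R_e$ of~$I_n$ by the value $v_e=r$. The new solutions correspond bijectively to the old ones.

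In a deterministic representation of the new solutions, replace unions by sums, Cartesian products by products, each input $v_e\mapsto r$ by~$x_{e,r}$, and all other inputs by~$1$. After reducing the fan-in to two, we have a circuit of linear size with nonnegative constants that computes $\Phi(\sol(I_n))$. The claim follows from Observation~\ref{obs:monotone} and Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and Conclusion}\label{sec:conclusion}

We showed that the submodular width, which bounds the cost of a join over idempotent semirings, does not bound its cost over general semirings. The gap in the exponent grows linearly with the width, and it remains when DP on different TDs is combined with arbitrary signs and coefficients. The reason is a single overlap. Each of $S_1$ and~$S_2$ fits a TD that keeps one pair of groups together and pulls the other pair apart, whereas their intersection needs both pairs.

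We made no attempt to optimize the constants, and the relative gap that we obtain is small. It would be interesting to know whether the ratio between the optimal exponent and the submodular width is bounded, and which width measure describes consistent circuits exactly. Our lower bound does not apply to algorithms that multiply contradicting tuples and cancel these products later. Whether such algorithms can count in submodular-width time remains open. Theorem~\ref{thm:main} shows that any arithmetic circuit that does so for all weights has to use cancellations of this kind.

\end{document}
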